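\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\setlist{itemsep=1pt,parsep=0pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\XB}{\mathsf{XB}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kp}{\varkappa}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
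\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\numberwithin{equation}{section}

\title{The Loopy Polynomial and the Merino--Noble Problem:\\
from Rotors to a Vandermonde Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirillov, Nenashev, Shapiro and Vaintrob showed by computer that the
$U$-polynomial of a loopless multigraph determines neither its extended
$U$-polynomial nor its loopy polynomial. This answered a question of Merino and
Noble. We derive their theorem from one $4\times4$ determinant, which has two
proportional rows for the $U$-polynomial and is a Vandermonde determinant for
the loopy polynomial. Our graphs are simple. The proof therefore also settles
the Merino--Noble problem for simple graphs and refutes the conjectured
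equivalence of the loopy and $U$-polynomials on that class.

The identity behind the determinant also proves by hand that Loebl's conjecture
fails for chordal and for split graphs. We include short proofs of the forest
expansion of the loopy polynomial and of its realization by parking complexes.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hilbert series of the external and central bizonotopal algebras of a
graph~\cite{KNSV1} obey a recurrence in which a contracted edge survives as a
loop. Write $G/e$ for this \emph{loopy contraction} and $G-e$ for deletion.
Kirillov, Nenashev, Shapiro and Vaintrob~\cite{KNSV2} introduced the universal
solution of the recurrence.

\begin{definition}\label{def:L}
The \emph{loopy polynomial} $\LL_G(t,\bx)\in\ZZ[t,x_0,x_1,\ldots]$ is
multiplicative over disjoint unions, takes the value $x_j$ on a single vertex
with $j$ loops, and satisfies $\LL_G=\LL_{G/e}+t\LL_{G-e}$ whenever $e$ is not
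a loop.
\end{definition}

It is closely related to the \emph{extended $U$-polynomial}
\begin{equation}\label{eq:Uext}
 U^{\ext}_G=\sum_{A\subseteq E}\ \prod_{D\in c(A)}z_{|V(D)|,\nu(D)},
 \qquad \nu(D)=|E(D)|-|V(D)|+1,
\end{equation}
where $c(A)$ is the set of components of $(V,A)$. The substitution
$z_{s,r}=z_s(y-1)^r$ gives the $U$-polynomial of Noble and Welsh~\cite{NW},
which is equivalent to Stanley's Tutte symmetric function $\XB_G$~\cite{Sta}.
Merino and Noble~\cite{MN} asked whether this substitution loses information on
loopless graphs. Our main subject is the answer given
in~\cite[Theorem~8.15]{KNSV2}, which we prove in the following stronger form.

\begin{theorem}[The Merino--Noble problem]\label{thm:main}
There are connected loopless graphs $G,G'$, necessarily non-isomorphic, with
\[
 U_G=U_{G'},\qquad \XB_G=\XB_{G'},\qquad
 U^{\ext}_G\ne U^{\ext}_{G'},\qquad \LL_G\ne\LL_{G'}.
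\]
They can be chosen to be
\begin{enumerate}[(a)]
\item simple graphs on $45$ vertices, or
\item multigraphs on five vertices.
\end{enumerate}
\end{theorem}

Either part implies the theorem as stated in~\cite{KNSV2}. There the pair
in~(b) was found by exhaustive search, and its polynomials were compared by
machine. Part~(a) was left open. It disproves the equivalence
conjecture~\cite[Conjecture~8.1]{KNSV2}, which predicts that $\LL$ and $U$
separate the same simple graphs.

The idea for~(a) is to attach a point, an edge, a two-edge path and a triangle
to four vertices of a graph whose automorphisms permute those vertices as the
alternating group. Exchanging two of the attached pieces changes the invariants
by determinants with one row for each piece. For $U$, the row of a piece is a
polynomial whose degree is the number of new \emph{vertices}. These degrees are
$0,1,2,2$, so the rows are dependent. For $\LL$, the degree is the number of
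\emph{edges}. These degrees are $0,1,2,3$, so the rows are independent.

Reflecting a symmetric subgraph is Tutte's rotor construction~\cite{Tu2}.
Brylawski~\cite{Bry} used it to obtain graphs with equal polychromates, and
hence equal $U$-polynomials. Aliste-Prieto, Crew, Spirkl and
Zamora~\cite[\S6.3]{ACSZ} adapted his result to graphs of high girth. The
closest precursor of our construction is~\cite[Remark~6.11]{KNSV2}, where paths
of lengths $0,1,2$ are attached to a rotor of order three to show that
reflection can change $U$. Rooted invariants suited to gluing at a vertex appear
in~\cite{BR,LW,TV}. What we add is the use of the alternating group on four
terminals, and the resulting determinant.

We also treat the other principal results of~\cite{KNSV2}. With three
terminals, our identity replaces the machine verification of the $2$-tree and
split counterexamples to Loebl's conjecture displayed there. The forest
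expansion follows from a state sum that we need in any case. For the
parking-cell theorem we keep the construction of~\cite{KNSV2} and only shorten
the argument. We do not reprove the census results of that paper, such as the
minimality and the complete lists of chordal and split examples. No proof below
relies on a result of~\cite{KNSV2} or on a computer.

Section~\ref{sec:basic} expresses the invariants as sums over edge sets and
colorings. Section~\ref{sec:MN} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:Loebl} treats chordal and split graphs.
Section~\ref{sec:parking} concerns parking cells, and
Section~\ref{sec:outlook} lists two questions.

\paragraph{Conventions and notation.}
Graphs $G=(V,E)$ are finite and may have loops and parallel edges, and $m=|E|$.
A \emph{forest} is any acyclic subset $F\subseteq E$. Given a linear order on
$E$, an edge $e\notin F$ is \emph{externally active} if its ends are joined by a
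path, possibly of length zero, made of edges of $F$ larger than $e$. These edges
form the set $\EA(F)$, of size $\eps(F)$, and $\eps_F(T)$ of them have their
ends in the component $T$ of $F$. The symbol $[P]$ is $1$ if the statement $P$
holds and $0$ otherwise.

\section{The loopy polynomial: state sums and colorings}\label{sec:basic}

\subsection{Well-definedness and the forest expansion}

The state sum below is modeled on Tutte's formula for
$V$-functions~\cite{Tu1}. The greedy grouping of edge sets is classical;
see~\cite{Cra,GS}. Let $\langle\,\cdot\,\rangle$ be the $\ZZ[t]$-linear map on
$\ZZ[t,\xi]$ with $\langle\xi^j\rangle=x_j$.

\begin{proposition}[Forest expansion; {\cite[Theorem~2.2]{KNSV2}}]
\label{prop:forest}
Exactly one invariant satisfies Definition~\ref{def:L}. For every edge order it
is given by
\begin{align}
 \LL_G&=\sum_{A\subseteq E}t^{m-|A|}\prod_{D\in c(A)}
   \bigl\langle\xi^{|V(D)|-1}(\xi-t)^{\nu(D)}\bigr\rangle\label{eq:state}\\
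 &=\sum_{F\text{ forest}}t^{m-|F|-\eps(F)}\prod_{T\in c(F)}
   x_{|E(T)|+\eps_F(T)}.\label{eq:forest}
\end{align}
\end{proposition}

\begin{proof}
Uniqueness holds because the recurrence lowers the number of non-loop edges.
The sum~\eqref{eq:state} is multiplicative and has the right one-vertex values
by the binomial theorem. For a non-loop edge $e$, the sets avoiding $e$ give the
deletion term. If $e\in A$, the terms of $A$ and $A\setminus\{e\}$ in $G/e$ add
up to the term of $A$ in $G$, since one vertex is lost and $(\xi-t)+t=\xi$.
This proves existence and~\eqref{eq:state}.

Scan a set $A$ in decreasing order, keeping each edge that closes no cycle with
those already kept. The outcome is $F$ exactly when
$F\subseteq A\subseteq F\cup\EA(F)$. In the sum over these $A$, a component $T$
with $r$ active edges contributes
\[
 \sum_j\binom rj t^{r-j}\bigl\langle\xi^{|E(T)|}(\xi-t)^j\bigr\rangle
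 =x_{|E(T)|+r},
\]
and each edge outside $F\cup\EA(F)$ contributes $t$.
\end{proof}

\begin{remark}\label{rem:refined}
By~\eqref{eq:state}, $U^{\ext}_G$ determines $\LL_G$; here $m$ is the degree of
$U^{\ext}_G$ when $\deg z_{s,r}=s-1+r$. The same grouping turns~\eqref{eq:Uext}
into the \emph{refined loopy polynomial} $\sum_F\prod_Tu_{|V(T)|,\eps_F(T)}$,
where $u_{s,r}=\sum_j\binom rjz_{s,j}$. This change of variables is
unitriangular, which gives the equivalence in~\cite[Theorem~6.2]{KNSV2}.
\end{remark}

\subsection{Colorings}

Take colors $1,\ldots,N$ and variables $w_c,y_c$ for each color $c$. In an
arbitrary coloring of $V$, a vertex of color $c$ has weight $w_c$, an edge with
both ends of color $c$ has weight $y_c$, and every other edge has weight $1$.
The weight of the coloring is the product of all these weights. Let $Z_G$ be the
total weight of all colorings. Up to the shift $y_c=1+t_c$, this is the extended
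Tutte symmetric function of~\cite{MN} in $N$ colors. Setting every $y_c$ equal
to $1+q$ gives $\XB_G$ in $N$ colors, by the definition of the latter.

\begin{lemma}\label{lem:Z}
Let $G$ and $G'$ be graphs.
\begin{enumerate}[(i)]
\item $U^{\ext}_G=U^{\ext}_{G'}$ if and only if $Z_G=Z_{G'}$ for all $N$.
\item $U_G=U_{G'}$ if and only if $\XB_G=\XB_{G'}$, that is, if and only if
$Z_G=Z_{G'}$ for all $N$ when $y_1=\cdots=y_N$.
\item If $w_c=y_c/(y_c-1)$ for all $c$, then $Z_G$ is the value of
$\LL_G(1,\bx)$ at $x_j=\sum_cw_cy_c^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are the standard equivalences of~\cite[\S4.2]{MN}
and~\cite{NW}. Both come from writing each $y_c$ as $1+(y_c-1)$, which gives the
power-sum expansion
\[
 Z_G=\sum_{A\subseteq E}\ \prod_{D\in c(A)}\ \sum_{c=1}^N
 w_c^{|V(D)|}(y_c-1)^{|E(D)|}.
\]

For (iii), let $e=uv$ be a non-loop edge. Only colorings in which $u$ and $v$
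share a color $c$ contribute to $Z_G-Z_{G-e}$. In them $u$, $v$ and $e$ give the
factor $w_c^2(y_c-1)=w_cy_c$, the weight of one vertex with one loop. Hence
$Z_G-Z_{G-e}=Z_{G/e}$. Also $Z$ is multiplicative and has the stated one-vertex
values.
\end{proof}

\section{Rotors and the Merino--Noble problem}\label{sec:MN}

\subsection{The rotor identity}

An \emph{alternating rotor} is a graph $R$ with distinguished vertices
$1,\ldots,k$, called terminals, such that every even permutation of the
terminals extends to an automorphism of $R$. Let $H$ be another graph with
terminals $1,\ldots,k$. Glue $H$ to $R$ along equally labeled terminals to
obtain $G$. Define $G'$ in the same way after exchanging the labels $1$ and $2$
in $H$.

For $\bc=(c_1,\ldots,c_k)$, let $\rho(\bc)$ be the total weight of the colorings
of $R$ in which terminal $i$ has color $c_i$ for every $i$. Define $h(\bc)$
likewise for $H$, omitting the vertex weights of the terminals.

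\begin{lemma}[Rotor identity]\label{lem:rotor}
The function $\delta(\bc)=\rho(c_1,c_2,c_3,\ldots)-\rho(c_2,c_1,c_3,\ldots)$ is
alternating, and
\begin{equation}\label{eq:rotor}
 Z_G-Z_{G'}=\sum_{\bc}\delta(\bc)\,h(\bc).
\end{equation}
\end{lemma}

\begin{proof}
The function $\rho$ takes one value on all even rearrangements of $\bc$ and one
value on all odd ones, so $\delta$ is alternating. We have
$Z_G=\sum\rho(\bc)h(\bc)$ and $Z_{G'}=\sum\rho(\bc)h(c_2,c_1,c_3,\ldots)$.
Exchange $c_1$ and $c_2$ in the second sum and subtract.
\end{proof}

\subsection{Simple graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Start with four isolated terminals. For each of the twelve even permutations $g$
of $\{1,2,3,4\}$, add a new path on three vertices. Join both of its ends to the
terminals $g(2),g(4)$, and join its middle vertex to $g(3),g(4)$. The resulting
graph $R$ has $40$ vertices. It is an alternating rotor, because an even
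permutation $\sigma$ extends by sending the path of $g$ to the path of
$\sigma g$.

Let $H$ be the disjoint union of $H_1=K_1$, $H_2=K_2$, $H_3=K_{1,2}$ and
$H_4=K_3$. Terminal $i$ lies in $H_i$, and terminal $3$ is the center of $H_3$.
Then $G$ and $G'$ are connected simple graphs on $45$ vertices. They differ only
in the position of one leaf.

\smallskip\noindent\emph{The determinant.}
Here $h(\bc)=\prod_ih_i(c_i)$, where $h_i$ is the factor coming from $H_i$. Put
$\alpha_c=w_c(y_c-1)$, $\beta=\sum_dw_d$ and $\gamma=\sum_dw_d\alpha_d$. Then
\[
 h_1(c)=1,\qquad h_2(c)=\beta+\alpha_c,\qquad h_3(c)=(\beta+\alpha_c)^2,\qquad
 h_4(c)=h_3(c)+\gamma+\alpha_c^2(y_c+1).
\]
For the last formula, the edge that closes the triangle matters only when its
ends share a color $d$, so
$h_4(c)-h_3(c)=\sum_dw_d\alpha_d\bigl(1+(y_c^2-1)[d=c]\bigr)$.

Since $\delta$ is alternating, the sum~\eqref{eq:rotor} equals
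$\sum_{c_1<\cdots<c_4}\delta(\bc)\det\bigl(h_i(c_j)\bigr)$. Row operations give
\begin{equation}\label{eq:det}
 Z_G-Z_{G'}=\sum_{c_1<c_2<c_3<c_4}\delta(\bc)\,
 \det\begin{pmatrix}
 1&\cdots&1\\
 \alpha_{c_1}&\cdots&\alpha_{c_4}\\
 \alpha_{c_1}^2&\cdots&\alpha_{c_4}^2\\
 \alpha_{c_1}^2y_{c_1}&\cdots&\alpha_{c_4}^2y_{c_4}
 \end{pmatrix}.
\end{equation}

\smallskip\noindent\emph{The equalities.}
If all $y_c$ are equal, the last two rows are proportional. By
Lemma~\ref{lem:Z}(ii), $\XB_G=\XB_{G'}$ and $U_G=U_{G'}$.

\smallskip\noindent\emph{The inequalities.}
Take $N=4$ and $w_c=y_c/(y_c-1)$, so that $\alpha_c=y_c$. The
sum~\eqref{eq:det} has a single term, and the Vandermonde formula gives
\[
 Z_G-Z_{G'}=\delta(1,2,3,4)\prod_{c<d}(y_d-y_c).
\]
By Lemma~\ref{lem:Z}(i) and (iii), it remains to show that
$\delta(1,2,3,4)\ne0$.

Expand in power series, using $w_c=-y_c-y_c^2-\cdots$. The terms of total degree
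$40$ come only from proper colorings of $R$. Give terminal $i$ the color $i$.
The ends of the path of $g$ may then use the colors $g(1),g(3)$, and its middle
vertex may use $g(1),g(2)$. So the proper colorings of this path are enumerated
by
\[
 f_g=y_{g(1)}y_{g(3)}^2+y_{g(2)}\bigl(y_{g(1)}+y_{g(3)}\bigr)^2 .
\]
Exchanging the colors of terminals $1$ and $2$ replaces $g$ by $(1\,2)g$ in this
formula. The part of $\delta(1,2,3,4)$ of degree $40$ is therefore
\[
 y_1y_2y_3y_4\Bigl(\prod_{g\text{ even}}f_g-\prod_{g\text{ odd}}f_g\Bigr).
\]
Each $f_g$ is irreducible, being linear in $y_{g(2)}$ with coprime coefficients.
Any nonzero scalar multiple of $f_g$ determines $g$: the only variable in which
it has degree one is $y_{g(2)}$, and setting that variable to zero leaves a
multiple of $y_{g(1)}y_{g(3)}^2$. By unique factorization the two products
differ.
\end{proof}

\subsection{Five vertices}

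The theorem of~\cite{KNSV2} is now proved. To recover the order of the example
given there as well, we check that pair by hand.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For a pair of vertices in $\{1,\ldots,5\}$, let $\mu$ be the number of edges
joining them and $\tau$ the number of edges among the other three vertices. The
rows $\mu$ below define the graphs of~\cite[Example~8.16]{KNSV2}.
\[
\begin{array}{cc|cccccccccc}
 &&12&13&14&15&23&24&25&34&35&45\\\hline
 G&\mu&0&1&1&1&0&3&2&0&2&0\\
  &\tau&2&5&4&3&2&4&2&3&4&1\\\hline
 G'&\mu&0&1&3&1&0&2&1&0&2&0\\
  &\tau&2&3&3&2&4&4&4&2&5&1
\end{array}
\]
When all $y_c$ are equal, $Z$ depends only on how many vertex partitions have
given block sizes and a given total number of edges inside blocks. Both graphs
have ten edges and degrees $3,3,4,5,5$, which settles the block sizes $(5)$,
$(4,1)$ and $(1,1,1,1,1)$. For $(2,1,1,1)$, $(3,1,1)$ and $(3,2)$, the table
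shows that the graphs have the same multisets of values of $\mu$, of $\tau$ and
of $\mu+\tau$. For $(2,2,1)$, the sum of $\mu$ over two disjoint pairs takes the
values $0,1,2,3,4,5$ with frequencies $3,4,2,3,2,1$ in each graph. Thus $\XB$
and $U$ agree.

Now take $N=2$ and $w_c=y_c/(y_c-1)$. Colorings that use color $1$ at most once
cancel in $Z_G-Z_{G'}$, because the degrees agree. The coefficient of $y_1^2$
then comes from the pairs with $\mu=0$, and it equals
$w_2^3(y_2^3-y_2^4)\ne0$. By Lemma~\ref{lem:Z}, both $U^{\ext}$ and $\LL$ differ.
\end{proof}

\section{Chordal and split graphs}\label{sec:Loebl}

According to Loebl's conjecture, as reported in~\cite{KNSV2}, a chordal graph is
determined by its $U$-polynomial. The $2$-tree pair and the split pair displayed
in that paper are both instances of the following statement, which is in the
spirit of Brylawski's construction~\cite{Bry}.

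\begin{proposition}[Two vertices outside a rotor]\label{prop:two}
In Lemma~\ref{lem:rotor} let $k=3$. Suppose that $H$ is simple and consists of
three pairwise non-adjacent terminals and two further vertices $u,v$. Then $G$
and $G'$ have the same $U^{\ext}$, and hence the same $U$, $\XB$ and $\LL$.
\end{proposition}

\begin{proof}
Only triples of distinct colors contribute to~\eqref{eq:rotor}. For these,
\[
 h(\bc)=\sum_{d,d'}W(d,d')
 \Bigl(1+(y_d-1)\sum_{i\sim u}[c_i=d]\Bigr)
 \Bigl(1+(y_{d'}-1)\sum_{j\sim v}[c_j=d']\Bigr).
\]
Here $i$ and $j$ run over the terminals adjacent to $u$ and to $v$, and
$W(d,d')=W(d',d)$ is the weight of the subgraph induced on $\{u,v\}$ when these
vertices have colors $d,d'$. Multiplying out writes $h$ as a sum of a constant,
functions of a single $c_i$, and terms $W(c_i,c_j)(y_{c_i}-1)(y_{c_j}-1)$ with
$i\ne j$. Each summand is fixed by some transposition of $c_1,c_2,c_3$, so its
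sum against the alternating function $\delta$ is zero. Apply
Lemma~\ref{lem:Z} and Remark~\ref{rem:refined}.
\end{proof}

\begin{corollary}[{cf.~\cite[Theorems~8.17 and~8.20]{KNSV2}}]
There are two non-isomorphic $2$-trees on eleven vertices, and two
non-isomorphic connected split graphs on fourteen vertices, with the same
$U^{\ext}$, $U$, $\XB$ and $\LL$.
\end{corollary}

\begin{proof}
Read indices modulo $3$. Let $R$ be the triangle on the terminals together with
vertices $p_i$ adjacent to $i,i+1$ and vertices $q_i$ adjacent to $p_i,i+1$. The
rotation $i\mapsto i+1$ makes $R$ an alternating rotor. Let $H$ have the edges
$u1,u2,vu,v2$. Then $G$ and $G'$ are built from a triangle by repeatedly joining
a new vertex to both ends of an edge, so they are $2$-trees and in particular
chordal. In each of them, $3$ is the only vertex of degree $5$, and $q_2$ is its
only neighbor of degree $2$. The other neighbor of $q_2$ is $p_2$, whose
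remaining neighbor is $2$. An isomorphism would therefore fix the vertex $2$,
which has degree $7$ in $G$ and $6$ in $G'$.

For the split pair, enlarge $R$ by making $\{1,2,3,p_1,p_2,p_3\}$ a clique and
adding vertices $r_i$ adjacent to $i,i+1,p_i$. Let $H$ have the edges
$u1,u2,v2$. The eight vertices outside the clique form a stable set. Now $3$ is
the only vertex of degree $8$, and it identifies $q_2$ and $p_2$ as before. The
only neighbor of $p_2$ of degree $3$ is $r_2$, whose remaining neighbor is $2$.
This vertex has degree $10$ in $G$ and $9$ in $G'$.

In both cases Proposition~\ref{prop:two} gives the equalities.
\end{proof}

\section{The score polytope and parking cells}\label{sec:parking}

Let $\kp(S)=\kp_G(S)$ count the edges that meet $S\subseteq V$. This function is
submodular, as one checks for each edge separately. Write
$\ba(S)=\sum_{v\in S}a_v$ and $|\ba|=\ba(V)$, and let $\be_v$ be the coordinate
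vectors. The \emph{score polytope} of~\cite{KNSV1} is
\[
 P_G=\{\ba\in\RR_{\ge0}^V:\ \ba(S)\le\kp(S)\text{ for all }S\subseteq V\}.
\]
The maps below and the use of submodularity come from~\cite[Section~10]{KNSV2}.
We shorten the proof by examining just one point of each fiber.

\subsection{One edge}

Let $e$ be a non-loop edge oriented from $u$ to $v$, and let $v^*$ be the merged
vertex of $G/e$. Let $\pi:\RR^V\to\RR^{V(G/e)}$ add the coordinates at $u$
and~$v$. For $\bb\in P_{G/e}$, define $s(\bb)$ to be the point of
$\pi^{-1}(\bb)$ with $v$-coordinate
\begin{equation}\label{eq:section}
 \min\Bigl(b_{v^*},\ \min_{B:\ v\in B,\ u\notin B}
 \bigl(\kp(B)-\bb(B\setminus\{v\})\bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:step}
The sets $s(P_{G/e})$ and $\be_u+P_{G-e}$ are disjoint subsets of $P_G$, and
together they contain all its lattice points.
\end{lemma}

\begin{proof}
The inequalities of $P_G$ for sets containing both or neither of $u,v$ are those
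of $P_{G/e}$. So $\pi(P_G)\subseteq P_{G/e}$, and $\ba=s(\bb)$ satisfies these
inequalities. On the fiber $\pi^{-1}(\bb)$, the condition $a_u\ge0$ and the
inequalities for the sets $B$ say exactly that $a_v$ is at
most~\eqref{eq:section}. Monotonicity of $\kp$ shows
that~\eqref{eq:section} is nonnegative. Finally let $u\in A$ and $v\notin A$.
If $a_u=0$, then $\ba(A)\le\kp(A\setminus\{u\})\le\kp(A)$. Otherwise
$\ba(B)=\kp(B)$ for some $B$ in~\eqref{eq:section}, and
\[
 \ba(A)=\ba(A\cup B)+\ba(A\cap B)-\ba(B)
 \le\kp(A\cup B)+\kp(A\cap B)-\kp(B)\le\kp(A).
\]
Hence $s(\bb)$ is the point of $P_G\cap\pi^{-1}(\bb)$ with the largest
$v$-coordinate.

Every $\ba\in P_G$ thus has the form $s(\pi\ba)-\lambda(\be_v-\be_u)$ with
$\lambda\ge0$, and $\lambda$ is an integer if $\ba$ is integral. The image of
$s$ is given by $\lambda=0$. A vector $\ba'$ lies in $P_{G-e}$ if and only if
both $\ba'+\be_u$ and $\ba'+\be_v$ lie in $P_G$. Indeed, $\ba'$ is their
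coordinatewise minimum, and
$\kp_G(S)-\kp_{G-e}(S)=\max(\be_u(S),\be_v(S))$. So $\be_u+P_{G-e}$ consists of
the $\ba\in P_G$ with $\ba+\be_v-\be_u\in P_G$. By convexity these are the
points with $\lambda\ge1$.
\end{proof}

\subsection{Parking complexes}

Order and orient the edges. Visit them in decreasing order, skipping each edge
that is currently a loop and either deleting or loopy-contracting each other
edge. The possible runs correspond to the forests $F$ of contracted edges, and
the skipped edges are those of $\EA(F)$. The run of $F$ ends with one vertex for
each $T\in c(F)$, carrying $|E(T)|+\eps_F(T)$ loops. The score polytope of this
final graph is the box
\[
 \Box_F=\prod_{T\in c(F)}\bigl[0,\,|E(T)|+\eps_F(T)\bigr].
\]
Retrace the run, applying $s$ at each contraction and translation by $\be_u$ at
each deletion. This defines a map $\Phi_F:\Box_F\to P_G$, whose image $\fC_F$ is
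the \emph{geometric parking complex} of $F$.

\begin{theorem}[Parking cells; {\cite[Theorem~10.7]{KNSV2}}]\leavevmode
\begin{enumerate}[(i)]
\item $\Phi_F$ is a homeomorphism onto $\fC_F$. It is integral-affine on the
cells of a finite rational subdivision of $\Box_F$, and their images form a
polyhedral complex. Its inverse is the restriction of an integral-affine map,
and it is a bijection on lattice points.
\item The sets $\fC_F$ are pairwise disjoint and contain all lattice points of
$P_G$.
\item $|\Phi_F(\bb)|=|\bb|+m-|F|-\eps(F)$ for all $\bb\in\Box_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:section}, the map $s$ is continuous and is integral-affine on the
cells of a finite rational subdivision. It has the integral-affine left inverse
$\pi$. Translations by $\be_u$ have the same properties, and these pass to
compositions by pulling back the subdivisions. This gives~(i), because an
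injective cellwise affine map preserves faces and intersections of cells.
Part~(ii) follows by applying Lemma~\ref{lem:step} at each branching of the
runs. For~(iii), $s$ preserves the coordinate sum, and each of the
$m-|F|-\eps(F)$ translations adds one to it.
\end{proof}

The lattice points of $\fC_F$ are therefore enumerated by the term of $F$
in~\eqref{eq:forest}, evaluated at $t=q$ and $x_j=1+q+\cdots+q^j$. Summing over
$F$ gives
\[
 \sum_{\ba\in P_G\cap\ZZ^V}q^{|\ba|}=\LL_G(q,1,1+q,1+q+q^2,\ldots).
\]

\section{Outlook}\label{sec:outlook}

The rotor in Section~\ref{sec:MN} was chosen to keep the proof short, with no
attempt to make it small.

\begin{problem}
Find the least order of two simple graphs with equal $U$-polynomials and
different extended $U$-polynomials.
\end{problem}

By the census in~\cite{KNSV2} and Theorem~\ref{thm:main}, this order lies between
$12$ and $45$. Our theorem refutes one implication of the equivalence conjecture
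and does not decide the other.

\begin{problem}
Does $\LL_G=\LL_{G'}$ imply $U_G=U_{G'}$ for simple graphs?
\end{problem}

\end{document}
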